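\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\varkappa}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}

\title{Small digraphs and long patterns in random words:\\ where normality ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how often a pattern of length $m$ occurs as a subsequence of a random word of length $n$. Janson and Szpankowski proved that this number is asymptotically normal for every pattern when $m=o(n^{1/3})$. They conjectured that for $m=o(n)$ it is always either asymptotically normal or asymptotically log-normal. We disprove the conjecture and find the order of $m$ at which it first fails.

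Every pattern of length $o(n^{1/3}(\ln n)^{2/3})$ has a normal limit. At every length from this order up to $o(n^{1/2})$ some pattern is neither normal nor log-normal, and above the threshold the limit can be exponential. For a typical pattern we extend the range of normality from $o(n^{2/5})$ to $o(n^{2/3})$, and show that the conjecture fails at order $n^{2/3}$. Both proofs expand cumulants over small digraphs and identify the digraphs that dominate.
\end{abstract}

\section{Introduction and statement of results}

This paper has two main results about the number of occurrences of a long pattern in a random word. Theorem~\ref{thm.all} finds the length up to which every pattern has an asymptotically normal count. Theorem~\ref{thm.typ} finds the corresponding length for a typical pattern. Each of them disproves a conjecture of Janson and Szpankowski~\cite{JS}. We describe the problem first, then state the results for arbitrary and for typical patterns, and finally introduce the tools. All limits are as $n\to\infty$, and \emph{whp} means with probability tending to one.

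\subsection{Patterns in random words}

Fix an alphabet of $q\ge2$ letters, with probabilities $p_a>0$. The \emph{text} $\xi_1\ldots\xi_n$ consists of independent letters with this distribution. A \emph{pattern} is a word $w=w_1\ldots w_m$, where $m$ and $w$ may depend on $n$. Let $Z$ be the number of sets $\{\alpha_1<\dots<\alpha_m\}\subseteq[n]$ with $\xi_{\alpha_j}=w_j$ for all $j$. Then $\E Z=\binom nm\prod_jp_{w_j}$, and we put $L=Z/\E Z$.

We call $Z$ \emph{asymptotically normal} if $(Z-a_n)/b_n$ converges in distribution to $N(0,1)$ for some constants $a_n$ and $b_n>0$. We call it \emph{asymptotically log-normal} if $\ln Z$ is asymptotically normal.

For a fixed pattern, Flajolet, Szpankowski and Vall\'ee~\cite{FSV} proved asymptotic normality. Even-Zohar, Lakrec and Tessler~\cite{ELT} analysed linear combinations of such counts, where cancellation between patterns can produce other limits. Long patterns arise in the deletion channel, since $Z$ is proportional to the probability that the input $\xi$ yields the output $w$; see~\cite{DSV,JP}. The best results we know of for the limit law of $Z$ with growing $m$ are the following.

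\begin{theorem}[Janson and Szpankowski~\cite{JS}]\label{thm.JS}
The count $Z$ is asymptotically normal in each of these cases:
\begin{enumerate}
\item[(i)] $m=o(n^{1/3})$;
\item[(ii)] $m=o(n^{1/2})$, and the vector of letter frequencies of $w$ stays bounded away from $(p_a)$;
\item[(iii)] $m=o(n^{2/5})$, and $w$ is a typical random pattern.
\end{enumerate}
For the constant pattern $w=a\ldots a$ and any $m=o(n)$, the count is asymptotically log-normal.
\end{theorem}

For the constant pattern, normality is lost when $m$ reaches order $n^{1/2}$. The abstract of~\cite{JS} proposes that no third kind of behaviour exists. (The introduction of that paper proposes this for a large class of patterns.)

\begin{conj}[\cite{JS}]\label{conj}
If $m=o(n)$ then, for all patterns, $Z$ is asymptotically normal or asymptotically log-normal.
\end{conj}

\subsection{Arbitrary patterns}

Our first theorem improves Theorem~\ref{thm.JS}(i) by a logarithmic factor and shows that no further improvement is possible. Put
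\[
m_*=n^{1/3}(\ln n)^{2/3}.
\]

\begin{theorem}\label{thm.all}
Fix any alphabet and letter probabilities, and let $m=o(n^{1/2})$.
\begin{enumerate}
\item[(i)] If $m=o(m_*)$ then, for every sequence of patterns, $(Z-\E Z)/\sqrt{\Var Z}$ converges in distribution to $N(0,1)$.
\item[(ii)] If $\liminf m/m_*>0$ then there are patterns of length $m$ for which no subsequence of $Z$ is asymptotically normal or asymptotically log-normal.
\item[(iii)] If $m/m_*\to\infty$ then there are patterns of length $m$ for which $(Z-\E Z)/\sqrt{\Var Z}$ converges in distribution to $\mathcal{E}-1$, where $\mathcal{E}$ is exponential with mean one.
\end{enumerate}
\end{theorem}

\begin{rem}
In the patterns of (ii) and (iii), the local letter frequencies oscillate with a wavelength somewhat below $\sqrt m$. A given position of the text is matched to a position of the pattern that is uncertain by about $\sqrt m$, so a single position cannot detect the oscillation. Two nearby positions can, because the distance between their partners is much less uncertain. The count then follows the squared modulus of one Fourier coefficient of the text, which explains the exponential law. The method of~\cite{JS} approximates $Z$ by a sum of independent terms, and in (iii) that sum is negligible.
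\end{rem}

\subsection{Typical patterns}

The second theorem shows that Conjecture~\ref{conj} is not saved by discarding exceptional patterns. Let $W$ be white noise on $(0,1)\times\R$. Write $I_k(f)$ for the multiple Wiener integral of $f(t_1,x_1,\dots,t_k,x_k)$ over $t_1<\dots<t_k$, so that $\E I_k(f)^2=\|f\|_2^2$. Let $\Psi_k$ be the joint density at $x_1,\dots,x_k$ of a standard Brownian bridge at times $t_1<\dots<t_k$. Then
\[
\cZ_\beta=1+\sum_{k\ge1}\beta^kI_k(\Psi_k)
\]
is the normalised partition function of the continuum directed polymer~\cite{AKQ}.

\begin{theorem}\label{thm.typ}
Let the letters of $w$ be independent with distribution $(p_a)$, and independent of the text. Define $\beta_n>0$ by $\beta_n^2=(q-1)(m+1)^{3/2}/(n+1)$. Suppose that $m\to\infty$ and $\beta_n\to\beta<\infty$. Whp the pattern has the following property, where distances between laws are L\'evy distances.
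\begin{enumerate}
\item[(i)] If $\beta=0$, that is $m=o(n^{2/3})$, the law of $(L-1)/\beta_n$ given $w$ is within $o(1)$ of the normal law with mean $0$ and variance $\sqrt\pi/2$.
\item[(ii)] If $\beta>0$, the law of $L$ given $w$ is within $o(1)$ of the law of $\cZ_\beta$.
\end{enumerate}
For patterns as in (ii), $Z$ is neither asymptotically normal nor asymptotically log-normal.
\end{theorem}

\begin{rem}
Jeong and Pernice~\cite{JP} observed that $Z$ is the partition function of a polymer in a rank-one environment, and studied its exponential growth rate when $m$ is proportional to $n$. The passage from a discrete polymer to $\cZ_\beta$ through a chaos expansion is due to Alberts, Khanin and Quastel~\cite{AKQ}; see also~\cite{CSZ}. Those papers assume independent weights. Our $mn$ weights are functions of only $m+n$ letters, and we handle their dependence by counting digraphs.
\end{rem}

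\subsection{Overlaps and small digraphs}

Our method comes from Albert, Holmgren, Johansson and Skerman~\cite{AHJS}, who counted permutations in randomly labelled trees. They write the $r$-th cumulant as a sum over connected digraphs formed by fusing $r$ directed paths. They then estimate the number of embeddings of each digraph, and find that one family, the stars, dominates. We follow this plan, but different digraphs survive. For an arbitrary pattern they are paths and cycles, whose weights are governed by a matrix which we now define.

Choose an orthonormal basis of the mean-zero functions in $L^2((p_a))$, and let $\eta(a)\in\R^{q-1}$ list their values at the letter $a$. Then
\[
\langle\eta(a),\eta(a')\rangle=\ind\{a=a'\}/p_a-1 .
\]
Put $\eta_i=\eta(\xi_i)$, $v_j=\eta(w_j)$ and $B=\max_a|\eta(a)|^2$, where $|\cdot|$ is the Euclidean norm of a vector or tensor. The $\eta_i$ are independent, with mean zero and identity covariance.

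Let $\alpha$ be a uniformly random $m$-subset of $[n]$ and let $J_i=|\alpha\cap[i]|$ be the \emph{rank} of $i$. We have $L=\E_\alpha\prod_j(1+\langle v_j,\eta_{\alpha_j}\rangle)$. Multiplying out gives the orthogonal decomposition used in~\cite{JS}:
\begin{equation}\label{eq.hoeff}
L=1+\sum_{\emptyset\ne U\subseteq[n]}Y_U,\qquad
Y_U=\Big\langle f_U,\bigotimes_{i\in U}\eta_i\Big\rangle,\qquad
f_U=\E_\alpha\Big[\ind\{U\subseteq\alpha\}\bigotimes_{i\in U}v_{J_i}\Big].
\end{equation}
Let $V_k$ be the sum of the terms with $|U|=k$. Let $b$ be the vector with blocks $b_i=f_{\{i\}}$. The \emph{overlap matrix} $K$ is the symmetric block matrix with $K_{ii'}=f_{\{i,i'\}}$ for $i<i'$ and $K_{ii}=0$. With $\eta=(\eta_i)_{i\le n}$, put
\[
Q=V_1+V_2=\langle b,\eta\rangle+\tfrac12\langle\eta,K\eta\rangle,\qquad
\sigma^2=\Var Q=|b|^2+\tfrac12\HS K^2,\qquad \eps=m/\sqrt n .
\]
We write $\|K\|$ for the operator norm and $\HS K$ for the Hilbert--Schmidt norm. Constants $C,c>0$ depend only on $(p_a)$, and $n$ is always taken large.

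We shall see that normality fails when $\|K\|$ is comparable to $\sigma$. The main work is to find how large $\|K\|$ can be while $b$ is small.

\begin{theorem}\label{thm.matrix}
Suppose that $n^{1/4}\le m=o(n^{1/2})$.
\begin{enumerate}
\item[(i)] Let $\max\{\sqrt\eps,1/\ln m\}\le\delta\le1$ and put $\lambda=c_1\delta\eps^2/\ln(1/\eps)$, where $c_1>0$ is a suitable constant. There is a pattern with
\[
|b|\le C(\eps m^{-1/2}+\eps^3)\qquad\text{and}\qquad \HS{K-\lambda\Pi}\le(C\delta+o(1))\lambda ,
\]
where $\Pi$ is an orthogonal projection of rank two.
\item[(ii)] Every pattern with $|b|\le\eps m^{-9/20}$ satisfies $\|K\|\le C\eps^2/\ln m$.
\end{enumerate}
\end{theorem}

We do not classify all the limit laws that can occur. The law of $\ln Z$ for a typical pattern with $m/n^{2/3}\to\infty$ also remains open.

\section{Ranks in a random set of positions}

In this section $m=o(n^{1/2})$. Since $|f_U|\le(\sqrt B\,m/n)^{|U|}$, we have $\Var V_k\le(B\eps^2)^k/k!$. In particular
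\begin{equation}\label{eq.crude}
\|K\|\le\HS K\le B\eps^2,\qquad \Var(L-1-Q)\le C\eps^6 .
\end{equation}
For $i<i'$ define
\[
F(i)=\E[v_{J_i}\mid i\in\alpha],\qquad F(i,i')=\E[v_{J_i}\otimes v_{J_{i'}}\mid i,i'\in\alpha].
\]
Then
\begin{equation}\label{eq.F}
|b|^2=\frac{\eps^2}{n}\sum_i|F(i)|^2,\qquad K_{ii'}=\frac{m(m-1)}{n(n-1)}F(i,i').
\end{equation}
If $i\le1+cn/m$ then $\pr(J_i\ne1\mid i\in\alpha)\le2c$. For small $c$ this gives $|F(i)|\ge\frac12\min_a|\eta(a)|>0$, and we recover the lower bound of~\cite{JS},
\begin{equation}\label{eq.low}
\sigma\ge|b|\ge c\,\eps m^{-1/2}.
\end{equation}

We call a random variable \emph{hypergeometric} if, up to an integer shift, it counts the marked items in a sample drawn without replacement.

\begin{lem}\label{lem.hyp}
Let $J$ be hypergeometric with mean $\mu$ and variance $\theta$.
\begin{enumerate}
\item[(a)] $|\E e^{\ii xJ}|\le\exp(-\theta(1-\cos x))$ for all real $x$.
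\item[(b)] If all partial sums of the sequence $(r_j)$ have norm at most $C_0$, then $|\E r_J|\le CC_0(1+\theta)^{-1/2}$.
\item[(c)] $J$ is within total variation distance $C\theta^{-1/2}$ of an $N(\mu,\theta)$ variable rounded to the nearest integer.
\end{enumerate}
\end{lem}

\begin{proof}
Up to the shift, $J$ is distributed as a sum of independent indicators~\cite{VM}. This gives (a), since $|1-p+pe^{\ii x}|^2=1-2p(1-p)(1-\cos x)$. Fourier inversion then gives $\max_j\pr(J=j)\le C(1+\theta)^{-1/2}$. The law of $J$ is unimodal, so (b) follows on summing by parts. Part (c) holds for every sum of independent indicators~\cite[Theorem 7.1]{CGS}.
\end{proof}

Write $s=i/n$ and $t=i'/n$. Call the pair $i<i'$ \emph{separated} if each of $s$, $t-s$ and $1-t$ is at least $m^{-1/20}$. Only a proportion $O(m^{-1/20})$ of pairs are not separated. Hence the blocks of $K$ belonging to those pairs have total Hilbert--Schmidt norm $O(\eps^2m^{-1/40})$.

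\begin{lem}\label{lem.rank}
Suppose that $m\to\infty$.
\begin{enumerate}
\item[(a)] Given $i\in\alpha$, the rank $J_i$ is hypergeometric with mean $ms+O(1)$ and variance $ms(1-s)+O(1)$. The variance is at least $cm\min\{i-1,n-i\}/n$.
\item[(b)] Condition on $i,i'\in\alpha$. Then $J_i$ and $J_{i'}$ have means $ms+O(1)$ and $mt+O(1)$, and variances at most $m$.

If the pair is separated then, with probability $1-O(m^{-1/5})$, the law of $J_{i'}$ given $J_i$ is hypergeometric with mean $mt+O(m^{3/5})$ and variance in $[\frac12m(t-s)(1-t),m]$. With probability $1-O(m^{-1/5})$, the law of $J_i$ given $J_{i'}$ is hypergeometric with variance at least $\frac12ms(t-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
The remaining elements of $\alpha$ form a uniform sample from the remaining positions. The variance in (a) is $(m-1)\frac{(i-1)(n-i)}{(n-1)^2}\frac{n-m}{n-2}$, and the other unconditional moments are computed in the same way.

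In (b), Chebyshev's inequality gives $|J_i-ms|\le m^{3/5}$ with probability $1-O(m^{-1/5})$. Given such a value $J_i=j$, the variable $J_{i'}-j-1$ counts the marked items in a sample of $m-j-1$ from $n-i-1$ positions, of which $i'-i-1$ are marked. So $J_{i'}$ has the stated mean, and variance $(1+o(1))m(t-s)(1-t)/(1-s)$. The last claim follows by reversing the order of the positions.
\end{proof}

\section{The overlap matrix of an arbitrary pattern}

In this section we prove Theorem~\ref{thm.matrix}, beginning with the construction. We need to round prescribed letter frequencies to an actual word. The next lemma is a weak form of a result of Tijdeman~\cite{Tij}.

\begin{lem}\label{lem.round}
For any probability vectors $\pi_1,\pi_2,\dots$ on the alphabet there is a word $w_1w_2\ldots$ such that $d_a(j)=\sum_{l\le j}(\pi_l(a)-\ind\{w_l=a\})$ satisfies $|d_a(j)|\le q$ for all $a$ and $j$.
\end{lem}

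\begin{proof}
The numbers $d_a(j-1)+\pi_j(a)$ sum to one. Let $w_j$ be a letter for which this number is positive. By induction every $d_a(j)$ exceeds $-1$, and $\sum_ad_a(j)=0$.
\end{proof}

\begin{lem}\label{lem.quiet}
There is a pattern of length $m$ for which the partial sums of $(v_j)$ are bounded by $C$ and $\frac1n\sum_i|F(i)|^2\le C/m$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem.round} with every $\pi_j$ equal to $(p_a)$, and call the result $w^\circ$. Put $z_j=\sum_{l\le j}\eta(w^\circ_l)$ for $0\le j\le2m$ and $z_j=0$ otherwise. Then $|z_j|\le C$. For $h\in\mathbb{Z}$ let
\[
F_h(i)=\E[z_{h+J_i}-z_{h+J_i-1}\mid i\in\alpha].
\]
When $0\le h\le m$, this is $F(i)$ for the pattern $w^\circ_{h+1}\ldots w^\circ_{h+m}$. Let $\theta_i$ be the conditional variance of $J_i$. Parseval's identity and Lemma~\ref{lem.hyp}(a) give
\[
\sum_h\frac1n\sum_i|F_h(i)|^2\le\Big(\sum_j|z_j|^2\Big)\sup_{0\le y\le2}\frac1n\sum_i2ye^{-2\theta_iy},
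\]
where $y$ stands for $1-\cos x$. By Lemma~\ref{lem.rank}(a) and a geometric series, the supremum is at most $C/m$. So the right side is at most $C$, and some $h\in\{0,\dots,m\}$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.matrix}(i)]
Fix a smooth function $\psi:\R\to[0,1]$, supported in $[-1,1]$ and not identically zero. Fix a unit vector $e\in\R^{q-1}$ and let $A=B^{-1/2}$. Define $\omega>0$, $\tau$ and $y$ by
\[
m\omega^2=320\ln(1/\eps),\qquad \tau=\frac{\delta}{m\omega^2},\qquad
y(j)=\psi\Big(\frac{j-m/2}{\tau m}\Big)\cos(\omega j).
\]
Since $\eps\ge1/m$, we have $\tau\ge c/(\ln m)^2$ and $\omega\le\delta$. Also $\tau\to0$, $\omega\to0$ and $\omega\tau m\ge m^{1/3}$.

Start from the pattern of Lemma~\ref{lem.quiet}. Replace its letters in positions $m/4<j\le3m/4$ by the word that Lemma~\ref{lem.round} gives for
\[
\pi_j(a)=p_a\big(1+Ay(j)\langle e,\eta(a)\rangle\big).
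\]
The mean of $\eta$ under $\pi_j$ is $Ay(j)e$. Hence, for all $j\in[m]$,
\begin{equation}\label{eq.split}
v_j=Ay(j)e+r_j,\qquad\text{where the partial sums of $(r_j)$ are bounded by $C$.}
\end{equation}

\emph{The vector $b$.} If $s\notin[1/8,7/8]$ then $J_i$ falls in the altered part with probability $O(1/m)$, so the alteration changes $F(i)$ by $O(1/m)$. If $s\in[1/8,7/8]$ then $J_i$ has variance at least $m/10$, and $\E r_{J_i}=O(m^{-1/2})$ by Lemma~\ref{lem.hyp}(b). Writing $\psi$ as a Fourier integral,
\[
|\E y(J_i)|\le\int|\hat\psi(z)|\,\Big|\E\exp\Big(\ii\Big(\omega+\frac z{\tau m}\Big)J_i\Big)\Big|\,dz .
\]
We use Lemma~\ref{lem.hyp}(a), with $1-\cos x\ge x^2/4$ for $|x|\le1$. For $|z|\le\omega\tau m/2$ it bounds the last factor by $\exp(-m\omega^2/160)=\eps^2$. The other values of $z$ contribute $O(m^{-1/2})$, as $\hat\psi$ decays rapidly. Thus $\frac1n\sum_i|F(i)|^2\le C(m^{-1}+\eps^4)$, and the bound on $|b|$ follows from~\eqref{eq.F}.

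\emph{The matrix $K$.} Take a separated pair, condition on $i,i'\in\alpha$, and write $J=J_i$ and $J'=J_{i'}$. Substitute~\eqref{eq.split} into $F(i,i')$. In a term containing $r_{J'}$ we condition on $J$, and in the remaining term containing $r_J$ we condition on $J'$. By Lemmas~\ref{lem.hyp}(b) and~\ref{lem.rank}(b) these terms are $O(m^{-1/5})$.

Put $\psi_s=\psi((s-\frac12)/\tau)$. Replacing $J$ by $ms$ and $J'$ by $mt$ inside $\psi$ costs $O(1/(\tau\sqrt m))$. Therefore
\[
F(i,i')=\tfrac12A^2\psi_s\psi_t\,\E\big[\cos\omega(J'-J)+\cos\omega(J'+J)\big]\,e\otimes e+O(m^{-1/5}).
\]
Suppose that $\psi_s\psi_t\ne0$, so that $s$ and $t$ are within $\tau$ of $\frac12$. Then $D=J'-J$ has mean $m(t-s)+O(1)$ and variance $O(\tau m)$. By Taylor expansion about the mean,
\[
\E\cos\omega D=\cos\omega m(t-s)+O(\omega+\omega^2\tau m)=\cos\omega m(t-s)+O(\delta).
\]
With probability $1-O(1/m)$ we have $D\le m/4$. Given such a value of $D$, the variable $J$ is hypergeometric with variance at least $m/10$. So Lemma~\ref{lem.hyp}(a) gives $\E\cos\omega(2J+D)=O(\eps+1/m)=O(\delta)$.

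Let $x$ and $x'$ be the vectors with blocks $\psi_s\cos(\omega ms)e$ and $\psi_s\sin(\omega ms)e$, and let
\[
K_0=\tfrac12A^2(m/n)^2\,(x\otimes x+x'\otimes x').
\]
The $(i,i')$ block of $K_0$ is $\frac12A^2(m/n)^2\psi_s\psi_t\cos(\omega m(t-s))\,e\otimes e$. Summing the errors above, and bounding the diagonal and the non-separated pairs trivially, we get
\[
\HS{K-K_0}\le C\eps^2(\delta\tau+m^{-1/40})=(C\delta+o(1))\eps^2\tau .
\]
Since $\omega\tau m\to\infty$ and $\omega m/n\to0$, both $|x|^2$ and $|x'|^2$ are asymptotic to $n\tau\|\psi\|_2^2/2$, while $\langle x,x'\rangle=o(n\tau)$. So $K_0$ has rank two, and its non-zero eigenvalues are both asymptotic to $\lambda=A^2\|\psi\|_2^2\eps^2\tau/4$. This proves the claim with $c_1=A^2\|\psi\|_2^2/1280$.
\end{proof}

We turn to the upper bound. The hypothesis says that the pattern is nearly invisible after smoothing on the scale $\sqrt m$. We show that it is already faint after smoothing on the scale $\sqrt{m/\ln m}$.

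Extend $(v_j)$ to a step function $v$ on $\R$, equal to $v_j$ on $(j-\frac12,j+\frac12]$ for $j\in[m]$ and to zero elsewhere. Let $g_\theta$ be the $N(0,\theta)$ density and put $u_\theta=g_\theta*v$. As $v$ is bounded,
\begin{equation}\label{eq.heat}
|\partial_x^ku_\theta|\le C\theta^{-k/2}\quad(0\le k\le4),\qquad |\partial_\theta u_\theta|\le C/\theta .
\end{equation}
By Lemma~\ref{lem.hyp}(c), a hypergeometric $J\in[m]$ with mean $\mu$ and variance $\theta$ satisfies
\begin{equation}\label{eq.gauss}
\E v_J=u_\theta(\mu)+O(\theta^{-1/2}).
\end{equation}

\begin{lem}\label{lem.back}
Suppose that $|b|\le\eps m^{-9/20}$. Let $m^{-1/20}\le t\le1-m^{-1/20}$, and put $\theta_0=mt(1-t)$ and $R=m^{3/4}$. Then for $|x-mt|\le R/8$ and $0<\theta\le m$,
\[
|u_\theta(x)|\le Cm^{-1/40}+C\Big(\frac{\theta_0}{\theta\ln m}\Big)^2 .
\]
\end{lem}

\begin{proof}
Note that $\frac12m^{19/20}\le\theta_0\le m$. If $|mi/n-mt|\le R$ then $J_i$, given $i\in\alpha$, has variance $\theta_0+O(R)$. So~\eqref{eq.heat} and~\eqref{eq.gauss} give
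\[
F(i)=u_{\theta_0}(mi/n)+O(m^{-1/5}).
\]
Let $|x-mt|\le R/2$. At least $nm^{-3/5}$ indices $i$ have $|mi/n-x|\le m^{2/5}$. By~\eqref{eq.F} we have $\sum_i|F(i)|^2\le nm^{-9/10}$, so one of these indices has $|F(i)|\le m^{-3/20}$. The Lipschitz constant of $u_{\theta_0}$ is $O(m^{-19/40})$, and hence
\begin{equation}\label{eq.small}
|u_{\theta_0}(x)|\le Cm^{-3/40}\qquad\text{for }|x-mt|\le R/2 .
\end{equation}

Fix a real even Schwartz function $\chi$ whose Fourier transform is $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\Omega^2=(\ln m)/(50\theta_0)$ and $\chi_\Omega(x)=\Omega\chi(\Omega x)$. Then $\chi_\Omega=k*g_{\theta_0}$, where $k(x)=\Omega k_1(\Omega x)$ and
\[
\hat k_1(z)=\hat\chi(z)\exp(z^2\ln m/100).
\]
The function $\hat k_1$ and its second derivative are supported in $[-2,2]$ and bounded by $Cm^{1/25}(\ln m)^2$. Therefore $|k_1(x)|\le Cm^{1/20}/(1+x^2)$. For $|x-mt|\le R/4$, it follows from~\eqref{eq.small} that
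\[
|\chi_\Omega*v(x)|=|k*u_{\theta_0}(x)|\le Cm^{1/20}\big(m^{-3/40}+(\Omega R)^{-1}\big)\le Cm^{-1/40}.
\]
Also $|\chi_\Omega*v|\le C$ everywhere. Convolving with $g_\theta$ and using Chebyshev's inequality, we obtain $|\chi_\Omega*u_\theta(x)|\le Cm^{-1/40}$ for $|x-mt|\le R/8$.

Finally, $\chi$ has integral one and its first three moments vanish. Taylor's formula and~\eqref{eq.heat} give $|u_\theta-\chi_\Omega*u_\theta|\le C(\theta\Omega^2)^{-2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.matrix}(ii)]
Take a separated pair and condition on $J_i$. By Lemma~\ref{lem.rank}(b), with probability $1-O(m^{-1/5})$ the conditional law of $J_{i'}$ has mean within $R/8$ of $mt$ and variance at least $\frac12(t-s)\theta_0$. Equation~\eqref{eq.gauss} and Lemma~\ref{lem.back} now give
\[
|F(i,i')|\le Cm^{-1/40}+C\min\big\{1,((t-s)\ln m)^{-2}\big\}.
\]
The norm $\|K\|$ is at most the operator norm of the symmetric matrix $(|K_{ii'}|)$. The part of this matrix coming from separated pairs has row sums $O(\eps^2/\ln m)$. The rest has Hilbert--Schmidt norm $O(\eps^2m^{-1/40})$.
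\end{proof}

\section{Embeddings: paths and cycles outweigh other connected digraphs}

We write $\kk_r(X)$ for the $r$-th cumulant and $\kk(X_1,\dots,X_r)$ for the mixed cumulant; see~\cite[Section 6.1]{JLR}. The latter is multilinear, and it equals
\begin{equation}\label{eq.mixed}
\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{S\in\mathcal P}\E\prod_{l\in S}X_l,
\end{equation}
where $\mathcal P$ runs over the partitions of $[r]$. It vanishes if the variables split into two independent groups. By~\eqref{eq.mixed} it also vanishes if one variable has conditional mean zero given the others.

The next proposition is a version of the invariance principle for quadratic forms (compare~\cite{dJ,MOO}). We prove it by the digraph method of~\cite{AHJS}.

\begin{prop}\label{prop.cycles}
Let $m=o(n^{1/2})$. For each fixed $r\ge3$ and every sequence of patterns,
\[
\kk_r(Q)=\frac{(r-1)!}{2}\tr K^r+\frac{r!}{2}\langle b,K^{r-2}b\rangle+o(\sigma^r).
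\]
\end{prop}

\begin{proof}
By multilinearity, $\kk_r(Q)=\sum\kk(Y_{U_1},\dots,Y_{U_r})$, where each $U_l$ has one or two elements. Regard $U_l$ as a directed path, oriented from left to right. An $r$-tuple is then an embedding into $[n]$ of a labelled digraph $H$ formed by fusing $r$ such paths, and there are finitely many $H$. Let the \emph{degree} of a vertex be the number of paths that contain it. Only connected digraphs with all degrees at least two contribute.

Suppose that $H$ has a vertex $u$ of degree $d\ge3$. Put $D_i=\sum_{U\ni i,\,|U|\le2}|f_U|^2$. Then $\sum_iD_i\le2\sigma^2$ and, by~\eqref{eq.low},
\[
\max_iD_i\le Cm^2/n^2\le C(m/n)\sigma^2 .
\]
Each embedding contributes $O(\prod_l|f_{U_l}|)$. Fix the image $i$ of $u$ and sum over the images of the other vertices one at a time. For each of them we use the inequality $\sum_x\prod_lh_l(x)\le\prod_l\|h_l\|_2$, which holds for any two or more functions. A path through $u$ ends up contributing at most $D_i^{1/2}$, and any other path at most $\sqrt2\sigma$. So the total for $H$ is
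\[
O\Big(\sigma^{r-d}\sum_iD_i^{d/2}\Big)=O\big(\sigma^r\sqrt{m/n}\,\big)=o(\sigma^r).
\]

In the remaining digraphs every vertex has degree two, so the underlying graph is a path or a cycle. By~\eqref{eq.mixed}, their contribution depends only on the mean and covariance of the $\eta_i$. The bound above also holds when the $\eta_i$ are standard Gaussian vectors. Hence, up to $o(\sigma^r)$, we may compute $\kk_r(Q)$ in the Gaussian case.

Diagonalising $K$ and using $\tr K=0$, we then have $Q=\sum_l\big(\tilde b_lG_l+\frac12\lambda_l(G_l^2-1)\big)$ with independent standard normal $G_l$. The $r$-th cumulant of the $l$-th term is $\frac12(r-1)!\lambda_l^r+\frac12r!\,\tilde b_l^2\lambda_l^{r-2}$.
\end{proof}

\section{Embeddings of small digraphs for a typical pattern}\label{sec.typ}

In this section we assume the hypotheses of Theorem~\ref{thm.typ}, and expectations include the choice of $w$. Put $M=m+1$ and $\rho=M/(n+1)$, so that $M\to\infty$ and $\rho\to0$. We place the pair $(j,i)$ at the point
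\[
\big(j/M,\ (\rho i-j)/\sqrt M\,\big).
\]
Its \emph{cell} is the rectangle with this upper right corner and with sides $1/M$ and $\rho/\sqrt M$. The cells tile the plane and have area $\nu=\rho M^{-3/2}$. Define
\[
\zeta(j,i)=\sqrt{\nu/(q-1)}\,\langle v_j,\eta_i\rangle .
\]
This has variance $\nu$, and it has mean zero given either one of $w_j$ and $\xi_i$.

A \emph{box} is a compact rectangle in $(0,1)\times\R$. For large $n$, all pairs in a given box $S$ lie in $[m]\times[n]$, and we let $\zeta(S)$ be the sum of $\zeta$ over these pairs. Define $\zeta'$ in the same way from the same pattern and an independent text.

Regard $(j,i)$ as a directed edge from a pattern position, the \emph{source}, to a text position, the \emph{sink}. Fix boxes $S_1,\dots,S_r$. For a digraph $H$ formed by fusing $r$ labelled edges, sources with sources and sinks with sinks, let $[H]$ count the embeddings in which the $l$-th edge lies in $S_l$. Implicit constants may depend on $r$ and the boxes. As in~\cite{AHJS}, our bound depends only on the numbers of vertices of two types.

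\begin{lem}\label{lem.embed}
If $H$ is connected, with $A_0$ sinks and $A_1$ sources, then
\[
[H]=O\big(M^{(A_1+1)/2}(\sqrt M/\rho)^{A_0}\big).
\]
\end{lem}

\begin{proof}
Embed one source, in at most $M$ ways, and continue along a spanning tree. Every edge satisfies $|\rho i-j|=O(\sqrt M)$. So each new source has $O(\sqrt M)$ possible images and each new sink has $O(\sqrt M/\rho)$.
\end{proof}

\begin{prop}\label{prop.white}
Jointly over any finite set of boxes, $(\zeta(S),\zeta'(S))$ converges in distribution to $(W(S),W'(S))$, where $W$ and $W'$ are independent white noises.
\end{prop}

\begin{proof}
Expand a mixed cumulant of $r$ of these sums, treating positions in different texts as different sinks. We obtain a finite sum $\sum_H[H]\kk(H)$ with $\kk(H)=O(\nu^{r/2})$. Here $\kk(H)=0$ if $H$ is disconnected or has a vertex of degree one. So we may assume that $A_0,A_1\le r/2$, and Lemma~\ref{lem.embed} gives
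\[
[H]\kk(H)=O\big(\rho^{r/2}M^{-3r/4}\cdot M^{(r+1)/2}\rho^{-r/2}\big)=O(M^{1/2-r/4}).
\]
This tends to zero for $r\ge3$. For $r=2$ only the double edge remains. It contributes $\nu$ times the number of pairs in $S_1\cap S_2$ if the two texts are the same, and nothing otherwise. This product tends to the area of $S_1\cap S_2$. Thus all mixed cumulants converge to those of the Gaussian limit.
\end{proof}

For $1\le j_1<\dots<j_k\le m$ and $1\le i_1<\dots<i_k\le n$, let $\Psi_k^n$ take the value
\[
(\sqrt M/\rho)^k\,\pr(\alpha_{j_1}=i_1,\dots,\alpha_{j_k}=i_k)
\]
on the product of the cells of the pairs $(j_l,i_l)$. Let $\Psi_k^n=0$ elsewhere.

\begin{lem}\label{lem.kernel}
We have $\|\Psi_k^n\|_2^2\le C^k/\Gamma(\frac{k+1}2)$ for all $k\ge1$, and $\Psi_k^n\to\Psi_k$ in $L^2$ for each fixed $k$.
\end{lem}

\begin{proof}
Let $P_d(x)=\binom{x-1}{d-1}\rho^d(1-\rho)^{x-d}$ be the law of a sum of $d$ independent geometric variables with mean $1/\rho$. Put $(j_0,i_0)=(0,0)$ and $(j_{k+1},i_{k+1})=(M,n+1)$. Counting the elements of $\alpha$ in each gap gives
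\begin{equation}\label{eq.bridge}
\pr(\alpha_{j_1}=i_1,\dots,\alpha_{j_k}=i_k)=\frac{1}{P_M(n+1)}\prod_{l=1}^{k+1}P_{j_l-j_{l-1}}(i_l-i_{l-1}).
\end{equation}
For $|z|\le\pi$, the characteristic function of one geometric variable has squared modulus
\[
\frac{\rho^2}{\rho^2+2(1-\rho)(1-\cos z)}\le\Big(1+\frac{z^2}{5\rho^2}\Big)^{-1}.
\]
Substitute $z=\rho y/\sqrt d$ in the inversion formula for $P_d$. For $d\ge2$ the integrand is then dominated by $(1+y^2/10)^{-1}$. Also $P_1\le\rho$, so $P_d\le C\rho/\sqrt d$ for all $d$. Multiplied by $\rho$, a geometric variable has mean $1$, variance $1-\rho$ and bounded third moment. Dominated convergence therefore gives
\[
\sup_x\Big|\frac{\sqrt d}{\rho}P_d(x)-g_1\Big(\frac{\rho x-d}{\sqrt d}\Big)\Big|\to0\qquad\text{as }d\to\infty,\ \rho\to0 .
\]

Fix times $0=t_0<t_1<\dots<t_k<t_{k+1}=1$. By~\eqref{eq.bridge}, $\Psi_k^n\to\Psi_k$ pointwise in the space variables. Wherever $\Psi_k^n\ne0$ we have $2(j_l-j_{l-1})\ge M(t_l-t_{l-1})$ for all $l$, so
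\[
\Psi_k^n\le C^k\prod_{l=1}^{k+1}(t_l-t_{l-1})^{-1/2}.
\]
In the space variables $\Psi_k^n$ is either zero or a probability density. Hence the same bound holds for $\int(\Psi_k^n)^2dx$, and Scheff\'e's lemma gives $\int(\Psi_k^n-\Psi_k)^2dx\to0$. The product above has integral $\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$ over the times. Both claims follow, the second by dominated convergence.
\end{proof}

\section{Cumulants and limit laws}

We can now prove the main theorems. The first rests on the following criterion. By~\eqref{eq.low}, its hypothesis holds for every pattern when $m=o(n^{2/5})$.

\begin{prop}\label{prop.crit}
Suppose that $m=o(n^{1/2})$ and $\eps^3=o(\sigma)$. Then $(Z-\E Z)/\sqrt{\Var Z}-Q/\sigma\to0$ in $L^2$. If $\|K\|=o(\sigma)$, both terms converge in distribution to $N(0,1)$. If $\liminf\|K\|/\sigma>0$, no subsequence of $Z$ is asymptotically normal or asymptotically log-normal.
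\end{prop}

\begin{proof}
The first claim follows from~\eqref{eq.crude}. By Proposition~\ref{prop.cycles}, for each $r\ge3$,
\[
\kk_r(Q/\sigma)=O\big((\|K\|/\sigma)^{r-2}\big)+o(1).
\]
If $\|K\|=o(\sigma)$, these cumulants tend to zero and the limit is normal.

In any case $\|K\|\le\sqrt2\sigma$, so every moment of $Q/\sigma$ is bounded. Moreover
\[
\kk_4(Q)=3\tr K^4+12|Kb|^2+o(\sigma^4)\ge3\|K\|^4-o(\sigma^4).
\]
So if $\liminf\|K\|/\sigma>0$, every subsequential limit of the tight sequence $Q/\sigma$ has variance one and positive fourth cumulant, and is not normal. Since $\sigma\to0$, the sequences $(L-1)/\sigma$ and $(\ln L)/\sigma$ have these same subsequential limits. By the convergence of types theorem, no other centring and scaling can give a normal limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
(i) By Proposition~\ref{prop.crit} it is enough to show that $\|K\|=o(\sigma)$. Passing to subsequences, we may assume that one of the following three cases holds for all $n$.

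If $m<n^{1/4}$, then~\eqref{eq.crude} and~\eqref{eq.low} give $\|K\|/\sigma\le C\eps\sqrt m\to0$.

If $m\ge n^{1/4}$ and $|b|>\eps m^{-9/20}$, then $\|K\|/\sigma\le B\eps m^{9/20}$. This tends to zero, because $\eps\sqrt m=(m/m_*)^{3/2}\ln n$.

If $m\ge n^{1/4}$ and $|b|\le\eps m^{-9/20}$, then Theorem~\ref{thm.matrix}(ii) and~\eqref{eq.low} give
\[
\frac{\|K\|}{\sigma}\le\frac{C\eps\sqrt m}{\ln m}\le C\Big(\frac m{m_*}\Big)^{3/2}\to0 .
\]

(ii) Use the pattern of Theorem~\ref{thm.matrix}(i). For every permitted $\delta$ we have
\begin{equation}\label{eq.ratio}
\eps^3=o(\lambda),\qquad |b|/\lambda\le C\delta^{-1}(m_*/m)^{3/2}+o(1).
\end{equation}
Take $\delta$ to be a constant, small enough that $\HS{K-\lambda\Pi}\le\lambda/2$. Then $\|K\|\ge\lambda/2$, and $\sigma$ has the same order as $\lambda$. Proposition~\ref{prop.crit} applies.

(iii) Take $\delta=\max\{\sqrt\eps,\,1/\ln m,\,m_*/m\}$, which tends to zero. Now $\HS{K-\lambda\Pi}=o(\lambda)$, and $|b|=o(\lambda)$ by~\eqref{eq.ratio}. Hence $\sigma\sim\lambda$ and $\tr K^r\sim2\lambda^r$ for each $r\ge2$. Proposition~\ref{prop.cycles} gives $\kk_r(Q/\sigma)\to(r-1)!$ for $r\ge3$, while the mean is $0$ and the variance is $1$. These are the cumulants of $\mathcal E-1$, whose law is determined by its moments. The first claim of Proposition~\ref{prop.crit} transfers the limit to $Z$.
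\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.typ}]
We use the notation of Section~\ref{sec.typ}. For a function $f$ that is constant on products of $k$ cells, put
\[
I_k^n(f)=\sum f\big((j_1,i_1),\dots,(j_k,i_k)\big)\prod_{l=1}^k\zeta(j_l,i_l),
\]
where the sum is over $j_1<\dots<j_k$ in $[m]$ and $i_1<\dots<i_k$ in $[n]$. Two distinct products of this form, of the same or different lengths, are orthogonal. Indeed, they differ in their sets of sources or in their sets of sinks, so some letter appears in just one factor. Hence $\E I_k^n(f)^2\le\|f\|_2^2$. Since $\beta_n^2=(q-1)\rho^2/(M\nu)$, the expansion~\eqref{eq.hoeff} reads
\begin{equation}\label{eq.chaos}
L=1+\sum_{k\ge1}\beta_n^kI_k^n(\Psi_k^n).
\end{equation}

Approximate $\Psi_k$ in $L^2$ by a finite linear combination $f$ of indicators of products $S_1\times\dots\times S_k$, where the time intervals of the boxes are disjoint and in increasing order. Let $f^n$ be constant on products of cells and agree with $f$ at their upper right corners. Then $f^n\to f$ in $L^2$.

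For large $n$, pairs chosen from $S_1,\dots,S_k$ are automatically increasing in both coordinates, because $\rho i=j+O(\sqrt M)$. So $I_k^n(f^n)$ is a fixed polynomial in the variables $\zeta(S)$. By Proposition~\ref{prop.white} it converges in distribution to the same polynomial in the $W(S)$, which is $I_k(f)$. Lemma~\ref{lem.kernel} and the $L^2$ bound let us pass from $f$ to $\Psi_k$. Thus $I_k^n(\Psi_k^n)\to I_k(\Psi_k)$ in distribution, jointly for finitely many $k$ and for both texts.

By Lemma~\ref{lem.kernel}, the tail of~\eqref{eq.chaos} is uniformly small in $L^2$. If $\beta>0$ we conclude that $X_n=L$ converges in distribution to $X=\cZ_\beta$. If $\beta=0$ then $X_n=(L-1)/\beta_n$ converges to $X=I_1(\Psi_1)$, which is normal with variance
\[
\|\Psi_1\|_2^2=\int_0^1\frac{dt}{\sqrt{4\pi t(1-t)}}=\frac{\sqrt\pi}{2}.
\]
In both cases, if $X_n'$ is computed from the second text, then $(X_n,X_n')$ converges to two independent copies of $X$. So for bounded continuous $\phi$, the variable $\E[\phi(X_n)\mid w]$ has mean tending to $\E\phi(X)$ and second moment tending to $(\E\phi(X))^2$. It therefore converges to $\E\phi(X)$ in probability. Applying this to a countable convergence-determining family of functions $\phi$ proves (i) and (ii).

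Finally let $\beta>0$. The variable $\cZ_\beta$ is non-negative and non-constant, so it is not normal, and $Z$ is not asymptotically normal. If $Z$ were asymptotically log-normal, the limit of $L$ would be log-normal or constant. A log-normal variable $X$ satisfies $\ln\|X\|_r=O(r)$ as $r\to\infty$, and we show that $\cZ_\beta$ does not.

Let $(\mathsf B_t)$ be a Brownian bridge and let $h\in L^2((0,1)\times\R)$ be bounded and non-negative. Taking expectations term by term in the definition of $\cZ_\beta$, and then using H\"older's inequality, we get
\[
\E\exp\Big(\beta\int_0^1h(t,\mathsf B_t)\,dt\Big)=\E\big[\cZ_\beta\,e^{W(h)-\|h\|_2^2/2}\big]\le\|\cZ_\beta\|_r\exp\Big(\frac{\|h\|_2^2}{2(r-1)}\Big).
\]
Choose $h=rN\,\ind\{|x|\le N^{-2}\}$, so that $\|h\|_2^2=2r^2$. The left side is at least $e^{\beta rN}\pr(\max_t|\mathsf B_t|\le N^{-2})$, and this probability is positive. Hence $\liminf_{r\to\infty}r^{-1}\ln\|\cZ_\beta\|_r\ge\beta N-1$ for every $N$, so $\cZ_\beta$ is not log-normal.
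\end{proof}

\begin{thebibliography}{99}

\bibitem{AHJS}
M.~Albert, C.~Holmgren, T.~Johansson, and F.~Skerman.
Embedding small digraphs and permutations in binary trees and split trees.
\emph{Algorithmica}, 82:589--615, 2020.

\bibitem{AKQ}
T.~Alberts, K.~Khanin, and J.~Quastel.
The intermediate disorder regime for directed polymers in dimension $1+1$.
\emph{Annals of Probability}, 42:1212--1256, 2014.

\bibitem{CSZ}
F.~Caravenna, R.~Sun, and N.~Zygouras.
Polynomial chaos and scaling limits of disordered systems.
\emph{Journal of the European Mathematical Society}, 19:1--65, 2017.

\bibitem{CGS}
L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao.
\emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{dJ}
P.~de~Jong.
A central limit theorem for generalized quadratic forms.
\emph{Probability Theory and Related Fields}, 75:261--277, 1987.

\bibitem{DSV}
M.~Drmota, W.~Szpankowski, and K.~Viswanathan.
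Mutual information for a deletion channel.
In \emph{IEEE International Symposium on Information Theory}, 2012.

\bibitem{ELT}
C.~Even-Zohar, T.~Lakrec, and R.~J. Tessler.
Spectral analysis of word statistics.
arXiv:2012.00742, 2020.

\bibitem{FSV}
P.~Flajolet, W.~Szpankowski, and B.~Vall\'ee.
Hidden word statistics.
\emph{Journal of the ACM}, 53:147--183, 2006.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{JS}
S.~Janson and W.~Szpankowski.
Hidden words statistics for large patterns.
\emph{Electronic Journal of Combinatorics}, 28(2), 2021. arXiv:2003.09584.

\bibitem{JP}
R.~Jeong and F.~Pernice.
The random subsequence model and uniform codes for the deletion channel.
arXiv:2604.07234, 2026.

\bibitem{MOO}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
\emph{Annals of Mathematics}, 171:295--341, 2010.

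\bibitem{Tij}
R.~Tijdeman.
The chairman assignment problem.
\emph{Discrete Mathematics}, 32:323--330, 1980.

\bibitem{VM}
V.~A. Vatutin and V.~G. Mikhailov.
Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles.
\emph{Theory of Probability and its Applications}, 27:734--743, 1982.

\end{thebibliography}

\end{document}
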